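# The growth of boundary slopes beyond two-bridge knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary slope diameter of a two-bridge knot is twice its crossing number $c$. We show that for alternating three-bridge knots it can be as large as a constant times $\varphi^c$, where $\varphi$ is the golden ratio. The fastest growth previously known, for any family of knots, was quadratic. We also find the exact order of the largest diameter in two classes containing the two-bridge knots. It is $\varphi^n$ for arborescent diagrams with $n$ crossings, and $n^3$ for those that are alternating.

## 1. Introduction

For a knot $K\subset S^3$, let $c(K)$ be the crossing number, and let $D(K)$ be the difference between the largest and smallest finite boundary slopes. The following results are known.

- Mattman, Maybrun and Robinson [MMR] proved that $D(K)=2c(K)$ for two-bridge knots. They stated the conjecture that $D(K)\le 2c(K)$ for all knots.
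- Ichihara and Mizushima [IM] proved this inequality for Montesinos knots, with equality in the alternating case.
- The conjecture is false. Computations of Culler and Kabaya give $D(8_{17})\ge 28$, and Howie [Ho] realized the relevant slopes by spanning surfaces.
- Ishikawa, Mattman, Namiki and Shimokawa [IMNS] found alternating arborescent knots with $c=4n$ and $D\ge 4(n+1)^2-8$. To our knowledge, this quadratic bound is the best previous lower bound for the growth of $D$.

Write $[\rho]$ for the rational tangle with fraction $\rho$, so that $[\pm1]$ are the single crossings. Write $T+T'$ for the horizontal sum, $T*T'$ for the vertical sum, and $N(T)$ for the numerator closure. An *arborescent diagram* is a diagram $N(T)$ in which $T$ is built from copies of $[\pm1]$ using $+$ and $*$. All Montesinos knots have such diagrams, and two-bridge knots have reduced alternating ones.

Let $\varphi=(1+\sqrt5)/2$, and let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers. All implied constants in this paper are absolute.

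**Theorem A.** *For every $c\ge 8$ there is a hyperbolic, alternating, three-bridge knot $K_c$ with crossing number $c$ that has an essential spanning surface whose slope $r$ satisfies*
$$|r|=2F_{\lfloor c/2\rfloor-1}F_{\lceil c/2\rceil}+O(c).$$
*Hence $D(K_c)\ge(\frac25-o(1))\varphi^{c-1}$. The knot $K_c$ has an arborescent diagram with $c+2$ crossings.*

**Theorem B.** *If $K$ has an arborescent diagram with $n$ crossings, then $D(K)=O(\varphi^n)$. By Theorem A, the maximum of $D$ over such knots is $\Theta(\varphi^n)$.*

**Theorem C.** *Among knots of crossing number $c$ that have a reduced alternating arborescent diagram, the maximum of $D$ is $\Theta(c^3)$.*

The arborescent diagram of $K_c$ is not alternating, so Theorems A and C are consistent. By [MMR], the bridge number in Theorem A cannot be lowered.

Standard methods give $D(K)\le 2^{O(c(K))}$ for all knots, and we include a proof in Section 5. Together with Theorem A, this gives the following.

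**Corollary D.** *The maximum of $D(K)$ over all knots with crossing number $c$ is $2^{\Theta(c)}$.*

We do not determine the optimal base of the exponential for arbitrary knots.

The lower bounds develop the idea of [IMNS], which is to join surfaces with constant edgepaths, in the sense of Hatcher and Oertel [HO], to a long row of half-twisted bands. The upper bounds use a different method. From the action of the knot group on the tree dual to a surface, we compute the slope, up to an error $O(n)$, in terms of electrical networks.

## 2. Surfaces with large slope

A spanning surface $S$ is *essential* if the frontier $\widetilde S$ of its regular neighbourhood in the knot exterior is essential. Its slope $r$ is then a boundary slope. Since $0$ is also a boundary slope, $D(K)\ge|r|$.

For $s\ge0$ put $Q_s=[3]*[1]*\cdots*[1]*[2]$, with $s$ copies of $[1]$. Put $Q_{-1}=[3]*[-1]*[2]$, which is isotopic to $[3]*[-2]$.

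**Proposition 2.1.** *Let $p_1/q_1,\dots,p_j/q_j$ be reduced fractions with $q_i\ge2$. Let $m$ be a positive common multiple of the $q_i$, and put $k=m\sum p_i/q_i$. Assume $k\ge1$ and $j+k\ge3$. Let $\delta\in\{-1,0\}$, and suppose that*
$$K=N\big([p_1/q_1]+\dots+[p_j/q_j]+\underbrace{Q_\delta+\dots+Q_\delta}_{k}\big)\tag{1}$$
*is a knot diagram with $n$ crossings. Then $K$ has an essential spanning surface whose slope satisfies $|r|=2km+O(n)$.*

### Proof of Proposition 2.1

**Step 1: twist.** A spanning surface determines a normal vector field along its boundary. Its *twist* along a collection of strands is the total rotation of this field relative to the blackboard framing, measured in full turns. The slope is the writhe plus the total twist.

A checkerboard surface has twist $\eta$, a fixed sign, at a crossing $[1]$ whose west and east corners are shaded. It has the same twist $\eta$ at a crossing $[-1]$ whose north and south corners are shaded, because the two pictures differ by a planar rotation.

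**Step 2: standard discs.** Identify the boundary sphere of each tangle with $(\mathbb R^2/\mathbb Z^2)/\pm$, with coordinates $(u,v)$, in the usual way. The strings of $[p/q]$ are then parallel to arcs of slope $p/q$.

A rational tangle is obtained from a crossingless core by attaching shells $S^2\times I$, one for each crossing. For each of the finitely many kinds of shell, fix a product structure in which the strings are vertical and the induced map between the boundary spheres is linear. For the shell that adds $[-1]$ at the bottom, choose it so that the vertical rectangle over the north arc is flat, and the one over the south arc is the half-twisted band between the crossing strands.

The double branched cover $V$ of $[p/q]$ is a solid torus, with covering involution $\iota$. Fibre the cover of the core by meridian discs, and extend through the shells using the product structures. This gives a fibration $f_V:V\to\mathbb R/\mathbb Z$ with $f_V\circ\iota=-f_V$ and boundary values $qv-pu$.

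The fibres over $0$ and $\frac12$ project to two *standard discs*. Each is bounded by a string and an arc in the boundary sphere. Their twist is $O(1)$ in each shell.

In the tangle $[-1/m]=[\infty]*[-1]*\cdots*[-1]$, the standard discs have twist $\eta m+O(1)$. Indeed, their normal fields and those of the two rectangles above are constant in the product structure. So along each strand the two twists differ by less than one turn over the whole stack of shells. The rectangles have total twist $\eta m$ by Step 1.

**Step 3: the surface.** Consider the Montesinos link
$$L=N\big([p_1/q_1]+\dots+[p_{j+k}/q_{j+k}]\big),\qquad p_i/q_i=-1/m\ \text{ for } i>j.$$
Its fractions sum to zero. Its double branched cover is a cyclic union of solid tori $V_i$. The annulus $|u-\frac12|\le\frac14$ of $\partial V_i$ is glued to the annulus $|u|\le\frac14$ of $\partial V_{i+1}$ by $(u,v)\mapsto(\frac12-u,v)$.

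Put $s_0=0$ and $s_i=s_{i-1}-mp_i/(2q_i)$. Then $s_i\in\frac12\mathbb Z$ and $s_{j+k}=0$. On $V_i$ take the map $(m/q_i)f_{V_i}+s_{i-1}$. For $0\le u\le\frac12$, its boundary values are $mv$ plus the linear function of $u$ running from $s_{i-1}$ to $s_i$.

In an added collar, deform this function of $u$ linearly to the piecewise linear function with values $s_{i-1},0,s_i$ at $u=0,\frac14,\frac12$. Extend the deformation to the other half of the collar so that the map is odd under $\iota$. The level sets are never tangent to the $v$-direction, so the collar adds only $O(1)$ twist.

The maps now agree on the gluing annuli. They define a fibration $f$ of the double branched cover over $\mathbb R/\mathbb Z$ with $f\circ\iota=-f$. The quotient $f^{-1}\{0,\frac12\}/\iota$ is a surface spanning $L$. Near the strings it agrees with the standard discs. It meets the core $[\infty]$ of each of the last $k$ tangles in exactly two discs, one on the west and one on the east.

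Replace each of these $k$ cores by $Q_{m+\delta}$. Replace its two discs by the checkerboard surface of $Q_{m+\delta}$ that contains the west and east regions. Flypes and second Reidemeister moves change $Q_{m+\delta}*[-1]*\cdots*[-1]$, with $m$ copies of $[-1]$, into $Q_\delta$. We have therefore built a spanning surface $S$ of $K$.

These moves preserve the writhe, so the writhe of the new diagram is $O(n)$. Each inserted checkerboard surface has twist $\eta(m+\delta+5)$. The shells around it have twist $\eta m+O(1)$. All the remaining twist is $O(n)$. Hence
$$r=2\eta km+O(n).$$

**Step 4: a criterion for incompressibility.** Let $X$ be the knot exterior cut along $S$, so that $\widetilde S\subset\partial X$. The boundary spheres of the $k$ inserted tangles meet $X$ in a union $\mathcal A$ of annuli. These annuli cut $(X,\widetilde S)$ into one outer piece and $k$ inner pieces. We claim that each piece $(X',S')$ has the following properties.

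1. Each component of $S'$ and of $\mathcal A\cap X'$ is $\pi_1$-injective in $X'$.
2. If an embedded arc in $S'$ has its ends on $\mathcal A$ and is homotopic in $X'$, relative to its ends, into $\mathcal A$, then it is parallel in $S'$ to a subarc of $S'\cap\mathcal A$.

Suppose this holds and $\widetilde S$ is compressible. Choose a compressing disc in $X$ whose boundary meets $\mathcal A$ minimally. By property 1, we can remove its circles of intersection with $\mathcal A$, and it cannot be disjoint from $\mathcal A$. Applying property 2 to an outermost subdisc reduces the intersection of its boundary with $\mathcal A$. This is a contradiction.

So $\widetilde S$ is incompressible. The surface $S$ is neither a disc nor a Möbius band, since cutting it along arcs produces an inner piece of negative Euler characteristic. An incompressible, boundary-compressible surface in a knot exterior has an annulus component. Hence $\widetilde S$ is essential. It remains to prove the claim.

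**Step 5: the outer piece.** Remove the lifts of the $k$ cores from the double branched cover of $L$. The map $f$ fibres what remains. Its fibre $\Sigma$ is connected, because $f$ is primitive on each boundary torus. The fibre is an $m$-fold orbifold cover of the base of the Seifert fibration, so
$$\chi(\Sigma)=m\Big(2-k-\sum_{i\le j}(1-1/q_i)\Big)\le0 .$$

The outer piece is $f^{-1}[0,\frac12]\cong\Sigma\times I$, and $\mathcal A=\partial\Sigma\times I$. The surface $S'$ is $\Sigma\times\partial I$ cut along the fixed set of $\iota$. This fixed set consists of arcs, since $K$ is a knot.

Every fixed arc is essential in its copy of $\Sigma$. Otherwise an outermost inessential fixed arc would cut off a disc. That disc and its reflection under $\iota$ would make up $\Sigma$, contradicting $\chi(\Sigma)\le0$.

Property 1 is clear from the product structure. An arc as in property 2 is homotopic in $\Sigma$ into $\partial\Sigma$, so it cuts off a disc from $\Sigma$. This disc contains no fixed arc, because those arcs are essential. This proves property 2.

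**Step 6: the inner pieces.** In an inner piece, $S$ consists of two discs joined by $\nu=m+\delta+2\ge3$ bands. From top to bottom, the bands have $3,1,\dots,1,2$ half-twists, all of the same handedness.

The piece $X'$ consists of a front ball and a back ball, glued along the $\nu+1$ unshaded regions. So it is homotopy equivalent to a graph $\Theta$ with two vertices and edges $\gamma_0,\dots,\gamma_\nu$, numbered from top to bottom. The annulus corresponds to the circle $\gamma_0\cup\gamma_\nu$.

The surface $S'$ has a spine with four vertices, one for each side of each disc, and one edge for each side of each band. The four arcs of $S'\cap\mathcal A$ correspond to the four vertices. The two sides of the $i$th band map to the reduced paths
$$\gamma_{i-1}\gamma_i\gamma_{i-1}\cdots\qquad\text{and}\qquad\gamma_i\gamma_{i-1}\gamma_i\cdots,$$
whose length is the number of half-twists in the band.

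Fix a vertex of the spine. Since all crossings are alike, either its $i$th edge starts with $\gamma_{i-1}$ for every $i$, or its $i$th edge starts with $\gamma_i$ for every $i$. So the spine immerses in $\Theta$, which gives property 1.

The first and last bands have at least two half-twists. Hence every edge of the spine runs over some $\gamma_i$ with $0<i<\nu$. A nonconstant reduced path in the spine therefore maps to a reduced path that is not contained in $\gamma_0\cup\gamma_\nu$. This gives property 2. ∎

### Proof of Theorem A

Put $a=\lfloor c/2\rfloor-1$ and $b=\lceil c/2\rceil$. Then $a\ge3$ and $b-a\in\{1,2\}$, so
$$|F_{a-1}F_b-F_aF_{b-1}|=F_{b-a}=1.$$
Label the fractions $F_{a-1}/F_a$ and $F_{b-1}/F_b$ as $p/q$ and $p'/q'$ so that $pq'-p'q=1$. Define
$$K_c=N\big([p/q]+[-p'/q']+([3]*[-2])\big).$$
This arborescent diagram has $(a-1)+(b-1)+5=c+2$ crossings. Its determinant $6qq'-1$ is odd, so $K_c$ is a knot. Proposition 2.1, with $j=2$, $m=qq'=F_aF_b$, $k=1$ and $\delta=-1$, gives the required surface.

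Knots of this shape are known to be alternating (compare [IMNS] and [Z]). Here is a verification that also counts the crossings.

For a rational tangle $R$ and $i\in\{1,2\}$, let $R_i$ be the three-string tangle with $R$ placed on strands $i$ and $i+1$. Put $\sigma_i=[1]_i$ and $\Delta=\sigma_1\sigma_2\sigma_1$. Rational tangles are invariant under half-turns about the coordinate axes, so conjugation by $\Delta$ exchanges $R_1$ and $R_2$.

A quarter-turn takes $[\rho]$ to $[-1/\rho]$. It follows that $K_c$ is the closure, as for braids, of
$$\sigma_1^3\,[-q/p]_2\cdot\sigma_1^{-2}\,[q'/p']_2 .\tag{2}$$
Put $A=[1-q/p]$ and $B=[q'/p'-1]$. Up to cyclic permutation, (2) equals
$$
\begin{aligned}
\sigma_1^2A_2\,\sigma_2^{-1}\sigma_1^{-1}(\sigma_1^{-1}B_2)\,\sigma_2\sigma_1
&=\sigma_1^2A_2\,(\sigma_2^{-1}\sigma_1^{-1}\Delta)\,\sigma_2^{-1}B_1\,(\Delta^{-1}\sigma_2\sigma_1)\\
&=\sigma_1^2\,A_2\,\sigma_1\,\sigma_2^{-1}\,B_1\,\sigma_2^{-1}.
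\end{aligned}
$$
The fraction of $A$ is negative and that of $B$ is positive, so the closure of the last word is alternating. It has $(a-2)+(b-2)+5=c$ crossings. Its Tait graph is the complete graph on four vertices with edges replaced by series-parallel networks, so the diagram is reduced and prime. By the theorem of Kauffman, Murasugi and Thistlethwaite that reduced alternating diagrams are minimal, $c(K_c)=c$.

Both halves of (2) are trivial three-string tangles, so the bridge number is at most three. The double branched cover is a union of two Seifert spaces over the disc, each with two exceptional fibres. It is toroidal, so the bridge number is exactly three.

Finally, Menasco [Me] proved that a knot with a reduced prime alternating diagram is either hyperbolic or a $(2,t)$ torus knot. The latter are two-bridge, so $K_c$ is hyperbolic. ∎

### The lower bound in Theorem C

For $c\ge15$ put $k=\lfloor 2c/15\rfloor$ and $q=c-5k$. In (1), take $j=1$, $p_1/q_1=1/q$, $m=kq$ and $\delta=0$. The diagram is reduced, alternating and arborescent, and has $c$ crossings. Its determinant $5^{k-1}(5+6kq)$ is odd, so it is a knot. Proposition 2.1 gives
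$$D(K)\ge 2k^2q-O(c)=\big(\tfrac{8}{675}-o(1)\big)c^3 .$$

## 3. A formula for boundary slopes

Fix an arborescent diagram $N(T_0)$ of $K$ with $n$ crossings and writhe $w$. Fix an essential orientable surface with finite boundary slope $r$.

The knot group acts on the tree $\mathcal T$ dual to the surface (see [Sh]). Because the surface is essential and $r\ne\infty$, the meridian acts hyperbolically. Scale $\mathcal T$ so that its translation length is $1$. The peripheral subgroup translates the axis of the meridian, and the boundary curves of the surface translate it by $0$. So the blackboard longitude translates it by $w-r$.

### 3.1 Isometries of trees

Write $\ell(h)$ for the translation length of $h$, and $A_h$ for its axis or fixed set. We use two standard facts; see [CM].

**(T1)** For every point $p$, $\;d(p,hp)=\ell(h)+2d(p,A_h)$.

**(T2)** Suppose $\ell(a)=\ell(b)=1$. If $A_a\cap A_b\ne\emptyset$, then $\ell(ab)\le2$. Otherwise let $[p,q]$ be the bridge from $A_b$ to $A_a$, and put $x=1+d(p,q)$. Then the path through $b^{-1}p,\,p,\,q,\,aq,\,ap$ is a fundamental segment of $A_{ab}$. In particular, $\ell(ab)=2x>2$.

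In the second case of (T2), parametrize $A_{ab}$ by arc length in the direction of translation. Reading off the fundamental segment gives the following.

- The axes $A_a$ and $A_b$ meet $A_{ab}$ in unit segments, whose midpoints satisfy $t_a-t_b=x$.
- The element $b^{-1}$ acts on the bridge $[t_b+\frac12,\,t_b+x-\frac12]$ by $t\mapsto2t_b-t$. The element $b$ acts on the image of the bridge by the same formula.

For hyperbolic $h$, let $\theta_h(p,q)$ be $\ell(h)$ times the signed distance along $A_h$ from the projection of $p$ to the projection of $q$. For elliptic $h$ put $\theta_h=0$. Then
$$\theta_h(p,q)+\theta_h(q,q')=\theta_h(p,q'),\qquad\theta_{h^{-1}}=-\theta_h,$$
$$\theta_{ghg^{-1}}(gp,gq)=\theta_h(p,q),\qquad|\theta_h(p,q)|\le\ell(h)\,d(p,q).$$

**Lemma 3.1.**

*(a) Suppose $h$ moves $p$ and $q$ by at most $6$, and $d(p,q)\ge60$. Then $h$ shifts the middle half of $[p,q]$ towards $q$ by some signed amount $s_h$, and $\theta_h(p,q)=s_h\,d(p,q)+O(1)$.*

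*(b) If $a$ and $b$ both move $p$ and $q$ by at most $3$, then $(\theta_a+\theta_b-\theta_{ab})(p,q)=O(1)$.*

*Proof.* (a) By (T1), both $p$ and $q$ lie within distance $3$ of $A_h$. So $A_h$ contains all of $[p,q]$ except for end segments of length at most $3$. The claim follows, with $s_h=\pm\ell(h)$.

(b) If $d(p,q)<60$, each term is bounded. Otherwise apply (a), and note that $s_{ab}=s_a+s_b$ by following the midpoint of $[p,q]$. ∎

Call a pair $(a,b)$ of meridians *far* if their axes are disjoint, and *near* otherwise. By (T2), the pair is far exactly when $\ell(ab)>2$.

The *centre* $m$ of a far pair is the midpoint of its bridge. The centre of a near pair is a point of $A_a\cap A_b$, chosen to depend only on the unordered pair of axes. Fix a base point $o\in\mathcal T$, and define
$$\psi(a,b)=\begin{cases}(\theta_a+\theta_b)(o,m)&\text{if $(a,b)$ is far},\\ (\theta_a+\theta_b-\theta_{ab})(o,m)&\text{if $(a,b)$ is near}.\end{cases}$$
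Then
$$\psi(b^{-1},a^{-1})=-\psi(a,b).\tag{3}$$
By Lemma 3.1(b), the centre of a near pair can be replaced, at a cost of $O(1)$, by any point that $a$ and $b$ move by at most $3$.

### 3.2 Tangles

The construction of $T_0$ is recorded by a rooted binary tree. Its leaves are the $n$ crossings. Its other $n-1$ vertices are called *nodes*. A node has type H if it is a horizontal sum, and type V if it is a vertical sum.

For each tangle $T$ in this tree, let $a_1,a_2,a_3,a_4$ be the Wirtinger meridians of its NW, SW, SE and NE ends, all oriented outwards. Then $a_1a_2a_3a_4=1$. Put
$$g=a_1a_2,\qquad h=a_2a_3,$$
$$\Phi^H=\psi(a_1,a_2)+\psi(a_3,a_4),\qquad\Phi^V=\psi(a_2,a_3)+\psi(a_4,a_1).$$
An H-node and its two children have the same $g$. By (3), the value of $\Phi^H$ at the node is the sum of its values at the children. The same holds for $h$ and $\Phi^V$ at a V-node.

Call $T$ *H-far* if $\ell(g)>2$, and *V-far* if $\ell(h)>2$. Suppose one of these holds, and parametrize the corresponding axis, $A_g$ or $A_h$, by arc length. By (T2), each $A_{a_i}$ meets this axis in a unit segment, and the midpoints $t_i$ of these segments satisfy $t_1-t_2+t_3-t_4=0$. Define
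$$z_T=(x,y)=(t_1-t_2,\ t_4-t_1).$$

This vector is well defined up to sign, even if both axes are available. To see this, note that
$$d(A_{a_i},A_{a_j})=\max(|t_i-t_j|-1,\,0).$$
So $T$ is H-far exactly when $|x|>1$, and V-far exactly when $|y|>1$. If both hold, the distances between the axes determine $|x|$ and $|y|$. They also determine the sign of $xy$, since $xy>0$ exactly when $d(A_{a_2},A_{a_4})>d(A_{a_1},A_{a_3})$.

**Lemma 3.2.** *If $T$ is exactly one of H-far and V-far, then $\Phi^H-\Phi^V=2xy+O(1)$. Otherwise $\Phi^H-\Phi^V=O(1)$.*

*Proof.* Let $m_{ij}$ be the centre of $(a_i,a_j)$. By definition,
$$
\begin{aligned}
\Phi^H-\Phi^V={}&\theta_{a_1}(m_{41},m_{12})+\theta_{a_2}(m_{23},m_{12})+\theta_{a_3}(m_{23},m_{34})+\theta_{a_4}(m_{41},m_{34})\\
&+\theta_g(m_{12},m_{34})-\theta_h(m_{23},m_{41}),
\end{aligned}\tag{4}
$$
where the $\theta_g$ term is omitted if $T$ is H-far, and the $\theta_h$ term is omitted if $T$ is V-far.

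Suppose first that $T$ is neither. Then cyclically consecutive axes meet. We claim that three of the four axes share a point $p$. If $A_{a_1}$ meets $A_{a_3}$, this is the Helly property of subtrees. If not, both $A_{a_2}$ and $A_{a_4}$ contain the bridge between them, and we take an end of that bridge.

The relation $a_1a_2a_3a_4=1$ shows that the fourth meridian moves $p$ by at most $3$. So at a cost of $O(1)$ we may replace every centre by $p$, and then (4) vanishes.

Shifting the indices by one exchanges H with V and changes the sign of $xy$. We may therefore assume from now on that $T$ is H-far. Orient $A_g$ in the direction of translation, so that $x>1$.

For each of the four pairs, the point $(t_i+t_j)/2$ of $A_g$ is the centre if the pair is far, and lies on both axes if the pair is near. At a cost of $O(1)$, use these four points as the centres. The projection of $A_g$ to $A_{a_i}$ has length $1$, so the first four terms of (4) are bounded. This finishes the case in which $T$ is also V-far.

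It remains to show that $\theta_h(m_{23},m_{41})=-2xy+O(1)$ when $|y|\le1$. We have $m_{41}-m_{23}=x$. The element $h=a_2a_3=a_1^{-1}a_4^{-1}$ moves both points by at most $2$. If $x<60$, both sides are bounded.

If $x\ge60$, let $t$ be the midpoint of $[m_{23},m_{41}]$. Apply the reflection formula after (T2) to the pairs $(a_4^{-1},a_3^{-1})$ and $(a_1,a_2)$, both of which have product $g$. This gives
$$a_3t=2t_3-t,\qquad a_2a_3t=2t_2-(2t_3-t)=t-2y.$$
Lemma 3.1(a) completes the proof. ∎

### 3.3 Summing over the diagram

Regard the numerator closure as an extra parent of $T_0$, of type V. At $T_0$ we have $a_4=a_1^{-1}$ and $a_3=a_2^{-1}$. So $h=1$ and $\Phi^V=0$ there.

Let $\Phi_T^{\uparrow}$ be $\Phi^H_T$ or $\Phi^V_T$, according to the type of the parent of $T$. If $T$ is a node, define $\Phi_T^{\downarrow}$ in the same way using the type of $T$ itself. Additivity at the nodes gives
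$$\sum_{\text{crossings}}\Phi_T^\uparrow=\sum_{\text{nodes}}\big(\Phi_T^\downarrow-\Phi_T^\uparrow\big).\tag{5}$$

**Lemma 3.3.** *The left side of (5) is $\pm r+O(n)$.*

*Proof.* At a crossing, the two ends of the overstrand have the same axis. So a crossing is H-far exactly when it is V-far, and $\Phi^H-\Phi^V=O(1)$ by Lemma 3.2.

After shifting indices if necessary, the four meridians are $a,\,b,\,a^{-1},\,ab^{-1}a^{-1}$. Let $m$ be the centre of $(a,b)$. We may use $am$ as the centre of $(aba^{-1},a)$. The $\theta_a$ terms contribute $\theta_a(am,m)=-1$. The $\theta_{ab}$ terms, if present, contribute at most $2$ in absolute value. Hence
$$
\begin{aligned}
\Phi^\uparrow_T&=\psi(a,b)-\psi(aba^{-1},a)+O(1)\\
&=\theta_b(o,m)-\theta_{aba^{-1}}(o,am)+O(1)=\theta_b(o,a^{-1}o)+O(1).
\end{aligned}
$$
The main term is unchanged if we start from the other end of the understrand, that is, if we replace $(a,b)$ by $(a^{-1},ab^{-1}a^{-1})$.

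Now travel once along $K$. Let $b_0,\dots,b_n=b_0$ be the meridians of the successive arcs, oriented against the direction of travel. The Wirtinger relation at the $i$th undercrossing reads $b_i=v_i^{-1}b_{i-1}v_i$, where $v_i$ is a meridian of the overstrand. The main term at this crossing is $\theta_{b_{i-1}}(o,v_io)$. With $W_i=v_1\cdots v_i$, we get
$$\sum_i\theta_{b_{i-1}}(o,v_io)=\sum_i\theta_{b_0}(W_{i-1}o,W_io)=\theta_{b_0}(o,W_no).$$
The element $W_n$ is the blackboard longitude, up to orientation. So the sum is $\pm(w-r)$, and $|w|\le n$. ∎

Call a node *rigid* if it has type H and is H-far, or has type V and is V-far. The extra parent of $T_0$ counts as non-rigid. Call a node $T$ a *port* if exactly one of $T$ and its parent is rigid. Put $\varepsilon_T=1$ if the parent is the rigid one, and $\varepsilon_T=-1$ otherwise.

Adjacent nodes of the same type are both rigid or both non-rigid. So a node is a port exactly when its type differs from its parent's and it is exactly one of H-far and V-far.

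At a port, exactly one coordinate of $z_T$ has absolute value at most $1$. Call it the *small coordinate*. Let $u_T$ be $z_T$ with the other coordinate replaced by $0$. Write $\omega((x,y),(x',y'))=xy'-yx'$.

**Proposition 3.4.**
$$\pm r=2\sum_{\text{ports}}\varepsilon_T\,\omega(u_T,z_T)+O(n).$$

*Proof.* By Lemma 3.2, a node that is not a port contributes $O(1)$ to the right side of (5).

At an H-far port, the rigid one of $T$ and its parent has type H. So
$$\Phi^\downarrow_T-\Phi^\uparrow_T=-\varepsilon_T(\Phi^H-\Phi^V)=-2\varepsilon_Txy+O(1).$$
Here $u_T=(0,y)$, so $\omega(u_T,z_T)=-xy$. At a V-far port, both of these signs are reversed. Now apply Lemma 3.3. ∎

## 4. Electrical networks and the upper bounds

A *cluster* is a maximal connected set of rigid nodes. Its *terminals* are its top node, together with those children of its nodes that lie outside it. Every terminal is a crossing or a port. Every port is a terminal of exactly one cluster.

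At a rigid node $T$ with children $T'$ and $T''$, compute all three vectors $z$ from their common axis. The definition of $z$ gives
$$
\begin{aligned}
\text{type H:}&\quad x_T=x_{T'}=x_{T''},\qquad y_T=y_{T'}+y_{T''};\\
\text{type V:}&\quad y_T=y_{T'}=y_{T''},\qquad x_T=x_{T'}+x_{T''}.
\end{aligned}
$$
A cluster is a tree, so we can choose the signs of the vectors $z$ to make all these equations hold at once. At a crossing we have $t_1=t_3$ or $t_2=t_4$. So $y=\pm x$ there, with a sign that depends only on whether the crossing is $[1]$ or $[-1]$.

These are Kirchhoff's and Ohm's laws. Take one directed edge for each terminal other than the top one. Compose in parallel at H-nodes and in series at V-nodes. Then join the two poles by one more edge, representing the top terminal. The result is a connected series-parallel graph $\Gamma$.

Put $\varepsilon_f=1$ on the crossing edges. Then $(x_f)$ is a system of potential differences on $\Gamma$, and $(\varepsilon_fy_f)$ is a circulation. Define a *state* to be any family $z'_f=(x'_f,y'_f)$ that has these two properties and satisfies the same relations $y'_f=\pm x'_f$ on the crossing edges. Put
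$$E(z')=\sum_{\text{ports }f\text{ of the cluster}}\varepsilon_f\,\omega(u_f,z'_f).$$
By Proposition 3.4, it suffices to bound $E(z)$ for each cluster. Call a state *admissible* if it agrees with $z$ in the small coordinate at each port.

**Lemma 4.1.** *If $z'$ is admissible, then $E(z')=E(z)$.*

*Proof.* Put $\zeta=z-z'$. Potential differences are orthogonal to circulations, so $\sum_f\varepsilon_f\,\omega(z_f,\zeta_f)=0$. On a crossing edge, $z_f$ and $\zeta_f$ are proportional, so that edge contributes $0$. On a port, the small coordinate of $\zeta_f$ vanishes, so $\omega(z_f,\zeta_f)=\omega(u_f,\zeta_f)$. Hence $E(\zeta)=0$. ∎

Suppose $\Gamma$ has $e$ edges, of which $b$ are ports, and let $\tau(\Gamma)$ be its number of spanning trees.

**Lemma 4.2.** $|E(z)|\le b^2\tau(\Gamma)\le b^2\varphi^e$.

*Proof.* Fix a spanning tree of $\Gamma$. As unknowns $\xi_1,\dots,\xi_e$, take the $x_f$ for $f$ in the tree and the $y_f$ for $f$ outside it. The first group of unknowns determines all the $x_f$, and the second determines all the $y_f$. In both cases the matrix is totally unimodular, being a fundamental cut or cycle matrix.

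Admissibility is a consistent linear system with one equation per edge. A crossing gives $y_f\mp x_f=0$. A port prescribes $x_f$ or $y_f$ to be a number in $[-1,1]$. Choose a maximal independent set of these equations, and add equations of the form $\xi_i=0$ to obtain a nonsingular square system. Its solution is an admissible state $z'$, and its determinant is a nonzero integer.

By Cramer's rule, $|x'_f|$ is at most a sum of at most $b$ absolute values of determinants. Each is obtained from the system by replacing a port row with the functional $x_f$. The same holds for $|y'_f|$.

Expand such a determinant multilinearly in the crossing rows. By total unimodularity, each term is $0$ or $\pm1$. A term can be nonzero only if its $x$-rows are distinct and index a spanning tree. Different nonzero terms give different spanning trees. So the determinant has absolute value at most $\tau(\Gamma)$.

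All coordinates of $z'$ are therefore at most $b\,\tau(\Gamma)$ in absolute value. Lemma 4.1 gives the first inequality.

The bound $\tau(\Gamma)\le\varphi^e$ is well known. It holds by induction for all connected graphs that have no complete graph on four vertices as a minor. Deleting a loop or contracting a bridge does not change $\tau$. If there are edges but no loops or bridges, then two edges are in series or in parallel. Apply deletion-contraction to one of them. In one of the two resulting graphs, the other edge is a loop or a bridge. So $\tau\le\varphi^{e-1}+\varphi^{e-2}=\varphi^e$. ∎

### Proof of Theorem B

A cluster whose graph has $e$ edges and $b$ ports contains $e-2$ nodes. Assign to it these nodes and its $b-1$ lower ports, which are non-rigid nodes. This makes $t=e+b-3\ge1$ nodes in all. No node is assigned to two clusters, so the numbers $t$ sum to less than $n$. By Lemma 4.2,
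$$|E(z)|\le b^2\varphi^{3-b}\varphi^t=O(\varphi^t).$$
For $1\le t\le n$ we have $\varphi^t=O(t\varphi^n/n)$. Summing over the clusters and using Proposition 3.4 gives $|r|=O(\varphi^n)$. This holds for every finite boundary slope, so $D(K)=O(\varphi^n)$. ∎

### Proof of Theorem C

The lower bound was proved in Section 2. For the upper bound, suppose the arborescent diagram is reduced and alternating, so that $n=c(K)$. Its crossings are all $[1]$ or all $[-1]$. Hence the sign in $y_f=\pm x_f$ is the same on all crossing edges.

Fix a cluster. Let $\mathcal X$ be the set of ports whose small coordinate is $x$, and let $\mathcal Y$ be the set of remaining ports. Put
$$B=e+\sum_{\text{crossing edges}}|x_f|.$$

First subtract a circulation supported on $\mathcal X$, so that the edges of $\mathcal X$ with $y\ne0$ form a forest. Each edge of this forest lies in a cut containing no other edge of the forest. So $|y|\le B$ on $\mathcal X$.

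Next choose edges of $\mathcal Y$ that join the components of $\Gamma\setminus\mathcal Y$ in a tree. Subtract a system of potential differences supported on $\mathcal Y$, so that $x$ vanishes on the chosen edges. The ends of any edge of $\mathcal Y$ are joined by a path consisting of chosen edges and edges outside $\mathcal Y$. So $|x|\le B$ on $\mathcal Y$.

The resulting state $z'$ is admissible and agrees with $z$ on the crossing edges. Put $P=\sum_{\text{ports}}|x'_fy'_f|$. Then $|E(z)|\le P\le eB$.

The orthogonality relation $\sum_f\varepsilon_fx'_fy'_f=0$, together with the common sign on the crossing edges, gives
$$\sum_{\text{crossing edges}}x_f^2\le P.$$
By the Cauchy–Schwarz inequality, $P\le e\,(e+\sqrt{eP})$. Hence $P=O(e^3)$.

The numbers $e$ sum to at most $3n$ over all clusters. So Proposition 3.4 gives $|r|=O(n^3)$, and $D(K)=O(c(K)^3)$. ∎

## 5. Arbitrary knots

To prove Corollary D, it remains to show that every finite boundary slope of a nontrivial knot satisfies $|r|\le2^{O(c)}$, where $c=c(K)$. We claim no novelty for this bound. The proof combines Hatcher's argument [Ha] with the usual determinant estimate, as in [HLP].

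Take a minimal diagram, with writhe $w$. The knot exterior $M$ has a simplicial triangulation with $O(c)$ tetrahedra, in which the meridian $\mu$ and the blackboard longitude $\Lambda$ are boundary edge loops of length $O(c)$.

Map the vertices of the universal cover equivariantly to the dual tree $\mathcal T$. Do this so that the vertices of each boundary plane go to the corresponding meridian axis, and the two ends of each boundary edge have distinct images. Orient the boundary edges in the direction of these axes. Let $\alpha(e)$ be the distance between the images of the ends of an edge $e$. Then $\alpha$ satisfies two families of linear equations.

- In each tetrahedron, two of the three sums $X,Y,Z$ of weights over pairs of opposite edges are equal. This is the four-point condition in a tree. Choose one such equation for each tetrahedron.
- On the oriented edges of $\partial M$, the weighting $\alpha$ is a cocycle.

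Moreover, this cocycle has $\alpha(\mu)=1$ and $\alpha(\Lambda)=w-r$.

Let $\mathcal L$ be the space of real edge weightings that satisfy these equations. For $\beta,\beta'\in\mathcal L$ and an oriented triangle with sides $e_1,e_2,e_3$ in cyclic order, consider
$$\sum_{i \bmod 3}\big(\beta(e_i)\beta'(e_{i+1})-\beta(e_{i+1})\beta'(e_i)\big).$$
The sum of this quantity over the faces of a tetrahedron is, up to sign, the determinant with rows $(1,1,1)$, $(X,Y,Z)$ and $(X',Y',Z')$. This determinant has two equal columns, so it vanishes. Hence the sum over $\partial M$ vanishes.

On a boundary triangle, the quantity is the value of $\beta'\smile\beta-\beta\smile\beta'$. So the classes of $\beta$ and $\beta'$ in $H^1(\partial M;\mathbb R)$ have zero cup product, and are therefore proportional. Thus $\beta(\Lambda)=(w-r)\beta(\mu)$ for all $\beta\in\mathcal L$.

The space $\mathcal L$ is defined by $O(c)$ equations, each with at most four nonzero coefficients, all equal to $\pm1$. By Cramer's rule and Hadamard's inequality, it is spanned by integer vectors with entries of size at most $2^{O(c)}$. One of these has $\beta(\mu)\ne0$. Hence $|w-r|\le|\beta(\Lambda)|\le2^{O(c)}$. Since $|w|\le c$, the bound follows. ∎

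## References

[CM] M. Culler and J. Morgan, *Group actions on $\mathbb R$-trees*, Proc. London Math. Soc. 55 (1987), 571–604.

[Ha] A. Hatcher, *On the boundary curves of incompressible surfaces*, Pacific J. Math. 99 (1982), 373–377.

[HLP] J. Hass, J. Lagarias and N. Pippenger, *The computational complexity of knot and link problems*, J. ACM 46 (1999), 185–211.

[HO] A. Hatcher and U. Oertel, *Boundary slopes for Montesinos knots*, Topology 28 (1989), 453–480.

[Ho] J. Howie, *Boundary slopes of some non-Montesinos knots*, arXiv:1401.2726.

[IM] K. Ichihara and S. Mizushima, *Crossing number and diameter of boundary slope set of Montesinos knot*, Comm. Anal. Geom. 16 (2008), 565–589.

[IMNS] M. Ishikawa, T. W. Mattman, K. Namiki and K. Shimokawa, *Alternating knots with large boundary slope diameter*, arXiv:1911.08562.

[Me] W. Menasco, *Closed incompressible surfaces in alternating knot and link complements*, Topology 23 (1984), 37–44.

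[MMR] T. W. Mattman, G. Maybrun and K. Robinson, *Boundary slope diameter and crossing number of 2-bridge knots*, arXiv:math/0510496. Published in expanded form as *2-bridge knot boundary slopes: diameter and genus*, Osaka J. Math. 45 (2008), 471–489.

[Sh] P. Shalen, *Representations of 3-manifold groups*, in Handbook of Geometric Topology, North-Holland, 2002, 955–1044.

[Z] R. Zentner, *A class of knots with simple $SU(2)$ representations*, arXiv:1501.02504.
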